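\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Supercritical Bubble Towers in General Planar Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^2$ be any smooth bounded domain. We study positive
solutions of
\[
-\Delta u=\lambda ue^{u^{2+\ve}}\quad\hbox{in }\Omega,
\qquad u=0\quad\hbox{on }\partial\Omega .
\]
For every $0<\lambda<\lambda_1(\Omega)$ we construct towers of $k$ bubbles
as soon as the product $k\ve$ is small. No symmetry or nondegeneracy is
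assumed, and the problem has at least $c/\ve$ solutions for small $\ve$.
For an arbitrary fixed $\ve>0$ we show that blow-up with $\lambda$ bounded
away from zero always consists of finitely many towers, each with an
unbounded number of bubbles, and that the limit is a singular solution.
Such blow-up occurs in every simply connected domain.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain, with first Dirichlet
eigenvalue $\lambda_1=\lambda_1(\Omega)$. This paper deals with the problem
\begin{equation}\label{main}
\begin{cases}
-\Delta u=\lambda ue^{u^p}&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\qquad p=2+\ve>2 .
\end{equation}
Solutions can exist only for $0<\lambda<\lambda_1$. The growth lies beyond
the Moser--Trudinger inequality \cite{moser,trudinger}, so the usual
variational methods do not apply.

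In a disc, \eqref{main} is an ordinary differential equation, studied in
\cite{ap,mcmc,kumagai1}. Naimen \cite{naimen0,naimen1} proved that large
radial solutions contain an infinite sequence of bubbles, governed by a
recurrence which had been predicted in \cite{mcmc}. The closest result to
ours is due to del Pino, Guerra and Musso \cite{dgm}. They assume that
$\Omega$ contains the origin and is symmetric in both axes, fix an integer
$k$, and find a tower of $k$ bubbles at the origin when $\ve$ is below a
threshold depending on $k$. We remove the symmetry, allow $k$ to be as
large as $c/\ve$, and then treat every exponent $p>2$.

As in \cite{dgm}, $G_\lambda$ is the Dirichlet Green function with
$(-\Delta-\lambda)G_\lambda(\cdot,y)=8\pi\delta_y$, and the Robin function is
\[
h_\lambda(y)=\lim_{x\to y}\Big[4\log\frac1{|x-y|}-G_\lambda(x,y)\Big].
\]
The limit profiles are the following solutions of $\Delta w+e^w=0$ in
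$\R^2\setminus\{0\}$:
\[
w_\alpha(y)=\log\frac{2(2-\alpha)^2|y|^{-\alpha}}{(1+|y|^{2-\alpha})^2},
\qquad0\le\alpha<2 .
\]
Thus $w_0$ is the regular Liouville bubble. We say that a family of
solutions \emph{has a bubble $w_\alpha$ at level $\gamma$ around $\xi$} if
$\gamma\to\infty$ and
\[
p\gamma^{p-1}\big[u(\xi+dy)-\gamma\big]\longrightarrow w_\alpha(y),
\qquad\hbox{where }d^{-2}=\lambda p\gamma^pe^{\gamma^p},
\]
locally uniformly in $\R^2\setminus\{0\}$. We write $\cat(\Omega)\ge1$ for
the Lusternik--Schnirelmann category.

\begin{theorem}\label{teo1}
Let $\Omega\subset\R^2$ be a smooth bounded domain and let
$0<\lambda<\lambda_1$. There is $\kappa_0=\kappa_0(\Omega,\lambda)>0$ such
that, for all $\ve>0$ and all integers $k\ge1$ with $k\ve\le\kappa_0$,
problem \eqref{main} has at least $\cat(\Omega)$ solutions with a tower of
$k$ bubbles.

More precisely, each of them comes with a point $\xi$, in a fixed compact
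subset of $\Omega$, and with levels $\gamma_1<\dots<\gamma_k$. As
$k\ve\to0$, uniformly in $j$, it has a bubble $w_0$ at level $\gamma_j$
around $\xi$, one has $\nabla h_\lambda(\xi)\to0$, and
\begin{equation}\label{levels}
\gamma_1^2=\frac{2|\log(k\ve)|}{k\ve}(1+o(1)),\qquad
\frac{\gamma_j}{\gamma_{j+1}}=\frac{(k-j)\ve}2(1+o(1)).
\end{equation}
Different values of $k$ give different solutions. Hence \eqref{main} has at
least $\cat(\Omega)\lfloor\kappa_0/\ve\rfloor$ solutions.
\end{theorem}

For fixed $k$, \eqref{levels} gives the heights found in \cite{dgm}; see
also Remark~\ref{rem:sym}. The condition $k\ve\to0$ is the natural one for
this description, since $\gamma_1$ stays bounded when $k\ve$ stays near a
small positive constant.

Towers of different lengths can also coexist. They interact like point
vortices whose strengths are the square roots of the lengths. Given
$t_1=1$ and $t_2,\dots,t_N>0$, define for distinct $\xi_i\in\Omega$
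\[
\Phi(\xi)=\sum_it_i^2h_\lambda(\xi_i)-\sum_{i\ne j}t_it_jG_\lambda(\xi_i,\xi_j).
\]
Let $\mathcal O$ be open and relatively compact in the domain of $\Phi$. In
the spirit of \cite{dkm,egp}, call $\mathcal O$ \emph{stable} if every $C^1$
function whose gradient is uniformly close enough to $\nabla\Phi$ on
$\overline{\mathcal O}$ has a critical point in $\mathcal O$.

\begin{theorem}\label{teo2}
Let $0<\lambda<\lambda_1$ and let $\mathcal O$ be stable. Let
$k_i=k_i(\ve)$ be positive integers with $k_i\ve\to0$ and
$k_i/k_1\to t_i^2$ as $\ve\to0$. Then for small $\ve$ there are
$\xi\in\mathcal O$, with $\nabla\Phi(\xi)\to0$, and a solution of
\eqref{main} which has around each $\xi_i$ a tower of $k_i$ bubbles $w_0$,
with levels as in \eqref{levels}.
\end{theorem}

In the last result $\ve$ need not be small. Set $\alpha_1=0$ and define
$x_j\in(0,1)$ and $\alpha_{j+1}\in(0,2)$ by the recurrence of
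\cite{mcmc,naimen0}:
\begin{equation}\label{rec}
(4-\alpha_j)(1-x_j^p)=2p(1-x_j),\qquad
\alpha_{j+1}=(4-\alpha_j)x_j^{p-1}.
\end{equation}
Let $V_\Gamma(r)$ be the radial solution of $-\Delta V=Ve^{V_+^p}$ with
$V(0)=\Gamma$.

\begin{theorem}\label{teo3}
Fix any $p>2$ and a smooth bounded domain $\Omega$.

{\rm(a)} Let $(\lambda_n,u_n)$ solve \eqref{main}, with $\inf\lambda_n>0$
and $\max u_n\to\infty$. Along a subsequence,
$\lambda_n\to\lambda_*\in(0,\lambda_1(\Omega))$ and
\[
u_n\to u_*\quad\hbox{in }H^1_0(\Omega)\hbox{ and in }
C^2_{\rm loc}(\overline\Omega\setminus\mathcal S),
\]
where $\mathcal S\subset\Omega$ is finite and nonempty, and $u_*$ solves
\eqref{main} with $\lambda=\lambda_*$ in distributions. Near each
$\xi\in\mathcal S$ one has $u_*\asymp|\log|x-\xi||^{1/p}$, and there are
$\xi_n\to\xi$ such that $\Gamma_n=u_n(\xi_n)\to\infty$ and, in a fixed disc,
\[
\big|u_n(x)-V_{\Gamma_n}(\sqrt{\lambda_n}\,|x-\xi_n|)\big|
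\le C|x-\xi_n|^{5/4}.
\]
For every $j\ge1$, $u_n$ has a bubble $w_{\alpha_j}$ around $\xi_n$ at a
level $x_1\cdots x_{j-1}\Gamma_n(1+o(1))$. The Morse index of $u_n$ tends to
infinity.

{\rm(b)} If $\Omega$ is simply connected, there is $\lambda_0>0$ such that
\eqref{main} has no solution for $\lambda<\lambda_0$, while every positive
number is the maximum of a solution for some $\lambda\ge\lambda_0$. In
particular, the towers and singular solutions described in {\rm(a)} exist.
\end{theorem}

The assertion on the Morse index is close to results of Kumagai for discs
\cite{kumagai1} and, with rapidly growing nonlinearities, for strictly
convex domains \cite{kumagai2}. For fixed $p$ we leave two questions open:
whether a sequence as in (a) exists in every multiply connected domain, and
whether some $\lambda$ carries infinitely many solutions.

Let us describe the method. In \cite{dgm} the approximation is a sum of $k$
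projected bubbles, and there is one reduced equation for each of them. Our
building block is the whole radial solution $V_\Gamma$. Exact radial
solutions were used in this role for $p=2$ by Druet and Thizy \cite{dt} and
by Mancini and Thizy \cite{mt}.

Two facts make this choice work for long towers. The first is that
$|x|^2$ times the linearized potential stays below $9/4$, however many
bubbles there are. This fits into the gap between the angular eigenvalues
$1$ and $4$, and gives a Carleman-type estimate for corrections vanishing
to first order at the centre. Only three reduced equations per tower
remain. The second is that the family $V_\Gamma$ is nondegenerate as seen
from outside the tower. This allows a variational reduction. A degree
argument would not cover all domains, since $h_\lambda$ may attain its
minimum on a closed curve.

Section~\ref{sec:rad} analyses the radial solutions. Section~\ref{sec:red}
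proves Theorems~\ref{teo1} and~\ref{teo2}, using the linear theory of
Section~\ref{sec:lin} and the expansion of Section~\ref{sec:exp}.
Theorem~\ref{teo3} is proved in Section~\ref{sec:fixed}.

\section{Construction of the radial towers}\label{sec:rad}

In this section $2<p\le P$, where $P\ge3$ is fixed. Put
\[
f(t)=te^{t_+^p},\qquad F(t)=\int_0^tf,\qquad
g(t)=\frac{f'(t)}{f(t)}=pt^{p-1}+\frac1t\quad(t>0).
\]
We consider $V=V_\Gamma$ for $r\le1$. It decreases until its first zero, if
there is one, and is negative afterwards because $\lambda_1(B_1)>1$. With
$s=-\log r$, set
\[
v(s)=V(e^{-s}),\quad m=v',\quad\rho=e^{-2s}f(v),\quad
\mu=g(v)m,\quad q=e^{-2s}f'(v).
\]
Where $v>0$, the function $v$ is increasing and concave, and
\[
m'=-\rho,\qquad\rho'=(\mu-2)\rho,\qquad q=g(v)\rho .
\]
As in \cite{ap}, we shall follow the tangent lines of $v$.

\subsection{Bounds independent of the height}

\begin{lemma}[universal bounds]\label{lem:univ}
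{\rm(i)} Uniformly in $\Gamma$ and $p$, one has $\mu\le4+o(1)$ and
$q\le2+o(1)$ as $v\to\infty$. There is $r_0=r_0(P)\in(0,1)$ such that
\begin{equation}\label{q-bound}
q\le17/8,\qquad v_+^p\le2s+1\qquad\hbox{for }r\le r_0 .
\end{equation}

{\rm(ii)} If $s_0\ge1$ and $v(s_0-1)>0$, every solution of
$\zeta''+q\zeta=0$ satisfies
$|\zeta(s)|\le Ce^{(s-s_0)/20}(|\zeta(s_0)|+|\zeta'(s_0)|)$ for $s\ge s_0$.
\end{lemma}

\begin{proof}
Multiplying the equation by $m$ and integrating gives
\[
\tfrac12m^2+e^{-2s}F(v)=2\int_s^\infty e^{-2t}F(v(t))\,dt .
\]
For large arguments $g$ is increasing and $F=(1+o(1))f/g$. Hence the right
side is at most $(2+o(1))m/g(v)$, and
$\frac12\mu^2+(1-o(1))q\le(2+o(1))\mu$. This gives the first assertion.
Where $v$ is bounded above, $q\le Cr^2$. Thus \eqref{q-bound} holds.

In (ii), concavity gives $m/v\le1/(s-s_0+1)$. Together with (i), this shows
that $v^{p-1}m\le C$ for $s\ge s_0$. Since
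\[
q\le Ce^{-2s}+Cv^{p-1}\rho,\qquad
v^{p-1}\rho=-(v^{p-1}m)'+(p-1)v^{p-1}m\,\frac mv,
\]
we get $\int_{s_0}^sq\le C+C\log(s-s_0+1)$. The function
$e=|\zeta|/40+|\zeta'|$ satisfies $e'\le(1/40+40q)e$, and (ii) follows.
\end{proof}

\subsection{Passing from one core to the next}

A \emph{core} is a point $s_*$ where $\mu=2$, the height $h=v(s_*)$ is
large, and the number
\[
\alpha=2-\sqrt{2q(s_*)}
\]
is at most some fixed $\bar\alpha<2$. By Lemma~\ref{lem:univ},
$\alpha\ge-o(1)$. The constants in the next two lemmas depend only on $P$
and $\bar\alpha$. We write
\[
G=h^p,\qquad L=G^{1/4},\qquad A=4-\alpha,\qquad\eta=2p-A=2\ve+\alpha,
\]
and denote by $m_\pm(s+\tau_\pm)$ the tangent lines of $v$ at $s_*\pm L$.

\begin{lemma}[expansion at a core]\label{lem:core}
As $h\to\infty$,
\begin{equation}\label{profile}
g(h)[v(s_*+t)-h]=2t-2\log\cosh\frac{(2-\alpha)t}2+o(1)
\quad\hbox{in }C^2_{\rm loc}(\R),
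\end{equation}
and $q(s_*+t)\le Ce^{-c|t|}$ for $|t|\le L$. Moreover
\begin{gather}
g(h)m_-=A+O(G^{-1}),\qquad g(h)m_+=\alpha+O(G^{-1}),\label{slopes}\\
m_\pm(s_*+\tau_\pm)=h+O(h/G),\qquad2s_*=G+\log G+O(1),\label{values}\\
\tau_-=\frac{\eta G}{2A}-\frac12\log G+O(1).\label{tau}
\end{gather}
\end{lemma}

\begin{proof}
Formula \eqref{profile} follows from continuous dependence, the limit
problem being $W''+\frac12(2-\alpha)^2e^{W-2t}=0$, $W(0)=0$, $W'(0)=2$.
Since $0\le(v^p)'\le\mu\le5$, the decreasing function $X=g(h)m$ satisfies
$\mu=X+O(|t|/G)$ for $|t|\le L$. By \eqref{profile}, $X\le2-c$ for $t\ge1$
and $X\ge2+c$ for $t\le-1$. The equation $\rho'=(\mu-2)\rho$ then gives the
decay of $q$. Next,
\[
\big[g(h)\rho+\tfrac12(X-2)^2\big]'=g(h)\rho\,(\mu-X)=O(|t|e^{-c|t|}/G).
\]
The bracket equals $\frac12(2-\alpha)^2$ at $t=0$, which proves
\eqref{slopes}. At $s_*$, the tangent lines differ from $v$ by at most
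$\int_{-L}^L|t|\rho=O(h/G)$. Also $e^{2s_*}=f'(h)/q(s_*)$. This gives
\eqref{values}, and \eqref{tau} follows by substitution.
\end{proof}

We record the following consequence of \eqref{profile}. Suppose that
$\lambda$ is bounded below and
\begin{equation}\label{transfer}
u(x)=V_\Gamma(\sqrt\lambda\,|x-\xi|)+O(|x-\xi|^{5/4})
\quad\hbox{in a fixed disc around }\xi.
\end{equation}
Then a core with $h\to\infty$ and $\alpha\to\alpha_\infty$ produces a bubble
$w_{\alpha_\infty}$ of $u$ at level $\gamma=h-\log q(s_*)/g(h)$. Indeed,
$\sqrt\lambda\,d=e^{-s_*}(1+o(1))$ and $\gamma^{p-1}d^{5/4}\to0$.

The next lemma is a quantitative form of the recurrence \eqref{rec}. Its
errors are uniform as $p\to2$.

\begin{lemma}[the next core]\label{lem:next}
Suppose that $h\eta$ is large and positive, and let $x\in(0,1)$ solve
$A(1-x^p)=2p(1-x)$. Then there is a next core $\tilde s<s_*$, with
$\tilde\alpha\le2-c$. As $h\eta\to\infty$,
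\[
\tilde h=xh(1+o(1))\to\infty,\qquad
\tilde\alpha=Ax^{p-1}+O\Big(\frac{\log G}G+\frac1{\tilde G}\Big).
\]
On $[\tilde s,s_*-L]$ one has $q(s)\le Ce^{-c(s-\tilde s)}+Ce^{-cL}$.
\end{lemma}

\begin{proof}
The strictly convex function $\Theta(X)=\frac{2p}A(1-X)-1+X^p$ satisfies
\[
\Theta(0)=\eta/A,\qquad\Theta(1)=0,\qquad
\Theta'(X)=\tfrac pA(AX^{p-1}-2),\qquad\Theta'(1)\ge c .
\]
So it has exactly one root $x$ in $(0,1)$, with $\eta/(2p)\le x\le1-c$ and
$Ax^{p-1}\le2-c$. In particular $x\gg1/h\ge G^{-1/2}$. Set
\begin{equation}\label{Lambda}
\bar v(s)=m_-(s+\tau_-),\qquad\Lambda(s)=\log f'(\bar v(s))-2s .
\end{equation}
The function $\Lambda$ is convex where $\bar v$ exceeds a fixed constant. At
the point where $\bar v=Xh$, $0\le X\le1$, formulas \eqref{slopes} and
\eqref{tau} give $\Lambda=G\Theta(X)+O(\log G)$. Hence $\Lambda$ vanishes at
a point $\bar s$ with
\[
\bar h:=\bar v(\bar s)=h\big(x+O(G^{-1}\log G)\big).
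\]
On $[\bar s,\bar s+L]$ we have $\Lambda'=Ax^{p-1}-2+o(1)\le-c$, and
$\Lambda(s_*-L)\le-cL$ by Lemma~\ref{lem:core}. By convexity,
$e^\Lambda\le e^{-c(s-\bar s)}+e^{-cL}$ on $[\bar s,s_*-L]$.

As long as $v>0$ we have $v\le\bar v$, so that $q\le e^\Lambda$ and
$g(\bar h)\rho\le e^\Lambda$. Two integrations from $s_*-L$ give
\begin{equation}\label{bridge}
g(\bar h)\big(|m-m_-|+|v-\bar v|\big)\le Ce^{-c(s-\bar s)}+Ce^{-cL}.
\end{equation}
Thus $v$ stays positive and these bounds hold on all of $[\bar s,s_*-L]$.

Along a sequence with $Ax^{p-1}\to\alpha'$, the functions
$g(\bar h)[v(\bar s+t)-\bar h]$ therefore converge in $C^2_{\rm loc}(\R)$ to
the solution of $W''+e^{W-2t}=0$ with $W-\alpha't\to0$ at $+\infty$. Up to
translation and an additive constant, this is the profile in
\eqref{profile} with parameter $\alpha'$. So $\mu-2$ has a simple zero
$\tilde s=\bar s+O(1)$, which is a core with
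$\tilde h=\bar h(1+O(1/\tilde G))$. By \eqref{slopes} at both cores and by
\eqref{bridge},
\[
\tilde\alpha=g(\tilde h)m_-+O(1/\tilde G)
=A(\tilde h/h)^{p-1}+O(1/\tilde G).
\]
Finally, $q=o(1)$ at every zero of $\mu-2$ in $(\tilde s,s_*)$, so no core
has been skipped.
\end{proof}

As $\Gamma\to\infty$, continuous dependence also gives
\begin{equation}\label{centre}
g(\Gamma)\big[V\big(|y|/\sqrt{f'(\Gamma)}\big)-\Gamma\big]
\longrightarrow-2\log(1+|y|^2/8)\quad\hbox{in }C^2_{\rm loc}(\R^2).
\end{equation}
So there is an innermost core, of height $\Gamma+O(\Gamma^{1-p})$. Since
$m\le\frac12e^{-2s}f(\Gamma)$, \eqref{slopes} shows that it has
$\alpha=O(1/G)$. Starting from it, we number the cores $s_1>s_2>\cdots$ given
by Lemma~\ref{lem:next}. In the rest of this section $h_j,G_j,L_j,\eta_j$
are their data, and $m_j,\tau_j$ stand for $m_-,\tau_-$. The cores are simple
zeros of $\mu-2$ and none is skipped, so they depend continuously on
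$\Gamma$.

\subsection{Towers with many cores}

Consider a sequence $(\ve,k)$ with $\kappa=k\ve\to0$, and put
$K=|\log\kappa|^{1/2}$. We call $\Gamma$ \emph{admissible} if the above
procedure yields $k$ cores with
\begin{equation}\label{adm}
j\ve\le\eta_j\le3j\ve,\quad j\ve G_j\ge K\quad(j\le k),
\qquad j\ve h_j\ge K\quad(j<k).
\end{equation}

\begin{lemma}[the first $k$ cores]\label{lem:kcores}
Uniformly in $j$ and in admissible $\Gamma$,
\begin{equation}\label{etaj}
\eta_j=2j\ve(1+o(1)),\qquad
\frac{h_{j+1}}{h_j}=\frac{j\ve}2(1+o(1)).
\end{equation}
There is a compact interval $I$ of admissible values which is mapped onto
$[1,3]$ by $\Gamma\mapsto\kappa G_k/|\log\kappa|$.
\end{lemma}

\begin{proof}
The equation for $x$ can be written
$x+x^2(1-x^\ve)/(1-x)=\eta/A$. For small $\eta$ and $\ve$ it gives
$x=\frac\eta4(1+o(1))$ and $Ax^{p-1}=\eta+O(\ve\eta|\log\eta|)$. Hence
$\eta_1=2\ve+O(1/G_1)$ and
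\[
\eta_{i+1}=\eta_i+2\ve(1+o(1))
+O\Big(\frac{\log G_i}{G_i}+\frac1{G_{i+1}}\Big).
\]
Since $G_{i+1}\le G_i/4$, the last errors add up, for $i<j$, to
$O(G_j^{-1}+G_{j-1}^{-1}\log G_{j-1})$. This is $o(j\ve)$, because
$G_j\ge K/(j\ve)$ and $G_{j-1}\ge(j\ve)^{-2}$. We have proved \eqref{etaj}.

The same computation shows, by induction on $j$, that for given $(\ve,k)$
all large $\Gamma$ are admissible, and that $G_k\to\infty$ as
$\Gamma\to\infty$. By \eqref{etaj}, at an admissible $\Gamma$ all
inequalities in \eqref{adm} are strict, except possibly $\kappa G_k\ge K$.
We can therefore decrease $\Gamma$ through admissible values until
$\kappa G_k=K$. The interval $I$ exists by continuity.
\end{proof}

We now study $\zeta=\partial_\Gamma v$, which solves $\zeta''+q\zeta=0$ with
$\zeta(+\infty)=1$.

\begin{lemma}[the linearized solution]\label{lem:zeta}
For admissible $\Gamma$, the tangent line of $\zeta$ at $s_j-L_j$ is not
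constant, and its zero is
\[
z_j=\frac1{p-1}\Big(\tau_j+\frac p2\log G_j\Big)+o(\log G_j),
\]
uniformly in $j\le k$.
\end{lemma}

\begin{proof}
We argue by induction. From step $j-1$ we use only the bound
$|z_{j-1}-\tau_{j-1}/(p-1)|\le2\log G_{j-1}$, so the constants do not
accumulate. Drop the index $j$, and put $t=s-s_j$ and $p'=p/(p-1)$.

\smallskip\noindent\emph{Step 1: an approximate solution.}
For $\Xi=v+a_0+a_1m$ one computes
\[
\Xi''+q\Xi=\rho\,\big[pv^p+a_0g(v)+2a_1\big].
\]
Choose the constants so that the bracket has a double zero at $v=h$. Then
$a_0=-p'h+O(h/G)$ and $a_1=\frac12p'G+O(1)$. The bracket is $O(t^2/G)$, so
\begin{equation}\label{Xi}
|\Xi''+q\Xi|\le ChG^{-2}e^{-c|t|}\qquad(|t|\le L).
\end{equation}
We have $m_-\asymp h/G$. If $j\ge2$ we also have $m_+\asymp\eta h/G$,
$\eta\ge1/G$ and $G_{j-1}\le G^4$. Hence all terms containing a factor
$e^{-cL}$ are negligible. Up to such terms, the tangent lines of $\Xi$ at
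$t=\pm L$ have slopes $m_\pm$. Their values at $t=0$ are
\[
\Xi_\pm=-\frac h{p-1}+\frac{p'}2Gm_\pm+O(h/G).
\]
In particular $\Xi_-=h(1+o(1))$. By \eqref{values}, their zeros are
\begin{equation}\label{zhat}
\hat z_\pm=\frac1{p-1}\Big(\tau_\pm+\frac p2\log G\Big)
+O\Big(\frac h{Gm_\pm}\Big),
\end{equation}
where the sign $+$ is used only for $j\ge2$.

\smallskip\noindent\emph{Step 2: the Wronskian on the inner side.}
Let $\mathcal W=\Xi\zeta'-\Xi'\zeta$. If the tangent lines of $\zeta$ and
$\Xi$ at some point vanish at $z$ and $\hat z$, then
$\mathcal W=\Xi'\zeta'(z-\hat z)$ at that point.

Let $j\ge2$. On $[s_j+L,s_{j-1}-L_{j-1}]$ both $v$ and $\zeta$ solve linear
equations with potential at most $q\le Ce^{-cL}$. So the zeros of their
tangent lines move by $o(1)$ across this interval. If $z_+$ is the zero of
the tangent line of $\zeta$ at $t=L$, the induction hypothesis and
\eqref{zhat} give
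\[
z_+-\hat z_+=O(\log G+1/\eta),\qquad z_+-s_j\asymp\tau_+\asymp G/\eta .
\]
Multiply $\zeta$ by a constant so that this line equals $1$ at $t=0$. Its
slope is then $O(\eta/G)$, and
\[
\mathcal W|_{t=L}=O\big(hG^{-2}(\eta^2\log G+\eta)\big)=o(hG^{-2}\log G).
\]
For $j=1$ the last bound also holds, because $\zeta-1$, $\zeta'$ and $\Xi'$
are exponentially small at $t=L$.

\smallskip\noindent\emph{Step 3: crossing the core.}
Since $q\le Ce^{-c|t|}$ and $q\to2\cosh^{-2}t$, we have
$|\zeta|\le C(1+|t|)$ and $\zeta\to\tanh t$ locally. From
$(\zeta-t\zeta')'=tq\zeta$ and dominated convergence, the tangent line of
$\zeta$ at $t=-L$ takes the value $\zeta_-=-1+o(1)$ at $t=0$. By \eqref{Xi}
and Step 2, at $t=-L$ we have
\[
\mathcal W=\Xi_-\zeta'-\Xi'\zeta_-=o(hG^{-2}\log G).
\]
This forces $|\zeta'|\asymp1/G$ there. Hence
$z_j-\hat z_-=\mathcal W/(\Xi'\zeta')=o(\log G)$, and \eqref{zhat} completes
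the proof.
\end{proof}

Let $J$ and $Y$ be the radial solutions of $\Delta\psi+\psi=0$ in $r>0$ with
\[
J(r)=1+O(r^2),\qquad Y(r)=-\log r+O(r^2|\log r|).
\]

\begin{proposition}[the tower seen from outside]\label{prop:rad}
Fix $T>0$, let $\kappa=k\ve\to0$, and put
$b_k=(\kappa/(8|\log\kappa|))^{1/2}$. There is a $C^1$ family of admissible
values $\Gamma(\theta)$, $|\theta|\le T$, such that, uniformly in $\theta$,
$V=V_{\Gamma(\theta)}$ satisfies $2b_kh_k\to1$ and
\[
V/b_k\to4Y+\theta J,\qquad\partial_\theta V/b_k\to J
\qquad\hbox{in }C^2_{\rm loc}((0,1]).
\]
Moreover $|\partial_\theta V|\le Cb_kr^{-1/20}$ on $(0,1]$.
\end{proposition}

\begin{proof}
Let $\Gamma\in I$ and $G=G_k$. Then $h_k^\ve\to1$, $m_k\asymp b_k$, and by
\eqref{tau} and \eqref{etaj}
\begin{equation}\label{tauk}
\tau_k=\frac{|\log\kappa|}4\Big(\frac{\kappa G}{|\log\kappa|}-2+o(1)\Big).
\end{equation}
Lemma~\ref{lem:zeta} gives $z_k\ge\frac12|\log\kappa|$.

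On $[0,s_k-L_k]$, both $v$ and $\zeta$ solve equations of the form
$\psi''+(e^{-2s}+\mathcal E)\psi=0$, where
$0\le\mathcal E\le e^{-2s}(f'(\bar v)-1)$ and $\bar v$ is as in
\eqref{Lambda}. Where $\bar v$ is below a large fixed constant,
$\mathcal E\le CG^{-1}(s+\log G)^2e^{-2s}$. On the remaining interval
$s\ge ch_k$, and the convexity of $\Lambda$ gives
$\mathcal E\le Ce^{-cL_k}$. Therefore
$\int(1+s^2)\mathcal E\le G^{-1/2}$. By variation of constants, a solution
with tangent line $c_1s+c_2$ at $s_k-L_k$ equals
\[
c_1Y+c_2J+O\big(G^{-1/2}(|c_1|+|c_2|)\big)
\]
in $C^2$ on bounded intervals of $s$. Since $|\tau_k|\le C\log G$ and
$z_k\to\infty$, we find
\[
V=m_k(Y+\tau_kJ+o(1)),\qquad
\partial_\Gamma V=c_\Gamma(J+o(1)),\quad c_\Gamma\ne0 .
\]

Define $\theta$ by $V(1)=b_k(4Y(1)+\theta J(1))$; note that $J(1)\ne0$. Then
$d\theta/d\Gamma\ne0$ on $I$, and $\theta=(m_k/b_k)\tau_k+O(1)$ covers
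$[-T,T]$ by \eqref{tauk}. If $|\theta|\le T$, then $\tau_k=O(1)$, so
$\kappa G/|\log\kappa|\to2$. This means that $2b_kh_k\to1$ and
$m_k/b_k\to4$. The two limits follow. The last bound is
Lemma~\ref{lem:univ}(ii), with $s_0$ depending only on $T$.
\end{proof}

\section{The projected problem and the variational reduction}\label{sec:red}

We work along a sequence $\ve\to0$, with $k_i$ and $t_i$ as in
Theorem~\ref{teo2}. For the moment $\mathcal O$ need not be stable. Put
$b=b_{k_1}$, so that $b_{k_i}/b\to t_i$. The function
$G_\lambda(x,y)-4Y(\sqrt\lambda|x-y|)$ is smooth and symmetric in
$\Omega\times\Omega$. Hence $\Phi$ is smooth, the function
\[
R_i(x)=\sum_jt_jG_\lambda(x,\xi_j)-4t_iY(\sqrt\lambda\,|x-\xi_i|)
\]
is smooth near $\xi_i$, and $\nabla_{\xi_i}\Phi=-2t_i\nabla R_i(\xi_i)$. Fix
$T$ larger than $1+|R_i(\xi_i)|/t_i$ for all $i$ and all
$\xi\in\overline{\mathcal O}$. The parameters of the construction are
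\[
(\theta,\xi)\in[-T,T]^N\times\overline{\mathcal O}.
\]

Fix $\delta>0$ so small that the discs $B(\xi_i,3\delta)$ are disjoint and
contained in $\Omega$, and $2\sqrt\lambda\,\delta\le r_0$. Let
$\chi_i=\chi(|x-\xi_i|/\delta)$, where $\chi$ is a smooth cutoff equal to
$1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let
$\Gamma_i=\Gamma(\theta_i)$ be given by Proposition~\ref{prop:rad} with
$k=k_i$. The approximate solution is
\[
U=\sum_i\chi_iV_i,\qquad V_i(x)=V_{\Gamma_i}(\sqrt\lambda\,|x-\xi_i|).
\]
Its error $E=b^{-1}(\Delta U+\lambda f(U))$ is uniformly bounded and is
supported in the annuli $\delta\le|x-\xi_i|\le2\delta$. Set
\[
J_{i0}=J(\sqrt\lambda\,|x-\xi_i|),\qquad
J_{il}=-\frac2\lambda\partial_lJ_{i0}=(x-\xi_i)_l+O(|x-\xi_i|^3)\quad(l=1,2).
\]
The functions $Z_{il}=(\Delta+\lambda)(\chi_iJ_{il})$, $l=0,1,2$, are
supported in the same annuli. We first solve
\begin{equation}\label{proj}
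\begin{cases}
\Delta u+\lambda f(u)=b\sum_{i,l}c_{il}Z_{il}\quad\hbox{in }\Omega,
\qquad u=0\quad\hbox{on }\partial\Omega,\\
u(\xi_i)=\Gamma_i,\quad\nabla u(\xi_i)=0,\qquad i=1,\dots,N.
\end{cases}
\end{equation}
The corresponding linear problem is
\begin{equation}\label{lin}
\begin{cases}
\Delta\phi+Q\phi=e+\sum_{i,l}c_{il}Z_{il}\quad\hbox{in }\Omega,
\qquad\phi=0\quad\hbox{on }\partial\Omega,\\
\phi(\xi_i)=0,\quad\nabla\phi(\xi_i)=0,\qquad i=1,\dots,N.
\end{cases}
\end{equation}
Let $D(x)=\min_i|x-\xi_i|$ and $\|\phi\|_a=\sup_\Omega D^{-a}|\phi|$.

\begin{proposition}\label{prop:lin}
Let $9/8\le\nu\le5/4$. Consider a sequence of points
$\xi\in\overline{\mathcal O}$ and of potentials $Q\in L^\infty(\Omega)$ such
that $0\le D^2Q\le9/4$ on $\{D\le\delta\}$, and $Q\to\lambda$ uniformly on
$\{D\ge r\}$ for each $r>0$. Far enough along the sequence, \eqref{lin} has
a unique solution $(\phi,c)\in W^{2,8}(\Omega)\times\R^{3N}$ for every
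$e\in L^8(\Omega)$, and
\[
\|\phi\|_\nu+|c|\le C\|e\|_{\nu-2+1/20}.
\]
\end{proposition}

We prove this in Section~\ref{sec:lin}.

\begin{proposition}\label{prop:nonlin}
For $R$ fixed and large and $\ve$ small, \eqref{proj} has a unique solution
$u=U+b\phi$ with $\|\phi\|_{5/4}\le R$. The coefficients $c$ are uniformly
bounded, and $(u,c)$ is a $C^1$ function of $(\theta,\xi)$.
\end{proposition}

\begin{proof}
We have $0\le f''(t)\le C(1+t_+^{p-1})f'(t)$. So \eqref{q-bound} gives, for
$\|\phi\|_{5/4}\le R$,
\begin{equation}\label{f2}
f''(U+b\phi)\le C_RD^{-2}(1+|\log D|).
\end{equation}
In particular Proposition~\ref{prop:lin} applies to $Q=\lambda f'(U+b\phi)$.
Problem \eqref{proj} is \eqref{lin} with $Q=\lambda f'(U)$ and
$e=-E-\mathcal N(\phi)$, where
\[
\mathcal N(\phi)=\lambda b^{-1}\big[f(U+b\phi)-f(U)-f'(U)b\phi\big].
\]
Since $D^{1/2}(1+|\log D|)$ is bounded, \eqref{f2} yields
\[
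\|\mathcal N(\phi_1)-\mathcal N(\phi_2)\|_{L^\infty}
\le C_Rb\,\|\phi_1-\phi_2\|_{5/4}.
\]
As $b\to0$, the contraction principle gives a unique solution in the ball of
radius $R$, and it lies in the ball of radius $R/2$.

The linearization of \eqref{proj} at this solution is invertible in
$W^{2,8}\times\R^{3N}$, by Proposition~\ref{prop:lin} with
$Q=\lambda f'(u)$. The implicit function theorem gives a local $C^1$ branch.
Because $W^{2,8}\subset C^{1,3/4}$, this branch stays in the ball of radius
$R$, so it coincides with our solution.
\end{proof}

\begin{proposition}[expansion of the coefficients]\label{prop:exp}
Define
\[
c^0_{i0}=t_i\theta_i-R_i(\xi_i),\qquad
c^0_{il}=\frac1{2t_i}\partial_{\xi_{il}}\Phi\quad(l=1,2),
\]
\[
u_0=\sum_jt_jG_\lambda(\cdot,\xi_j)+\sum_{i,l}c^0_{il}\chi_iJ_{il}.
\]
Then $c\to c^0$, and $u/b\to u_0$ on $\{D\ge\delta/2\}$. Both limits are
uniform, and hold also for the first derivatives in $(\theta,\xi)$.
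\end{proposition}

We postpone the proof to Section~\ref{sec:exp}.

\begin{proof}[Proof of Theorem \ref{teo2}]
By Proposition~\ref{prop:exp} and the choice of $T$, the equations
$c_{10}=\dots=c_{N0}=0$ have a unique solution $\theta=\theta(\xi)$, and
$\theta_i(\xi)\to R_i(\xi_i)/t_i$ in $C^1$. Insert it into $u$ and define
\[
\mathcal J(\xi)=\frac1{4\pi b^2}\int_\Omega
\Big(\frac12|\nabla u|^2-\lambda F(u)\Big).
\]
Then
\[
\partial_{\xi_{jn}}\mathcal J=-\frac1{4\pi}\sum_i\sum_{l=1,2}
c_{il}\int_\Omega Z_{il}\,\partial_{\xi_{jn}}(u/b).
\]
Since $\int_\Omega Z_{il}G_\lambda(\cdot,y)=-8\pi(\chi_iJ_{il})(y)$, the
first sum in $u_0$ contributes $-8\pi t_i$ to the integral if
$(i,l)=(j,n)$, and zero otherwise. For $l=1,2$ we have
$\|Z_{il}\|_{L^1}\le C\delta$. Also $c^0$ is independent of $\delta$, and
$c^0_{i0}$ now vanishes identically. So the second sum contributes
$O(\delta)$. With $\mathbf c=(2t_ic_{il})_{i\le N,\,l=1,2}$ we obtain
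\begin{equation}\label{gradJ}
\nabla\mathcal J=\big(\mathrm{Id}+O(\delta)+o(1)\big)\mathbf c,
\qquad\mathbf c=\nabla\Phi+o(1).
\end{equation}

Choose first $\delta$ and then $\ve$ small. By stability, $\mathcal J$ has a
critical point $\xi\in\mathcal O$. There $\mathbf c=0$, so
$\nabla\Phi(\xi)=o(1)$ and $\Delta u+\lambda f(u)=0$. Testing with the
negative part of $u$ and using $\lambda<\lambda_1$ gives $u\ge0$. Then $u>0$
by the strong maximum principle.

Near each $\xi_i$, \eqref{transfer} holds with a uniform constant. So the
$k=k_i$ cores give bubbles $w_0$ at levels
$\gamma_j=h_{k+1-j}(1+o(1))$. Finally \eqref{levels} follows from
\eqref{etaj} and $2b_kh_k\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
It suffices to argue along an arbitrary sequence with $k\ve\to0$. Take
$N=1$, so that $\Phi=h_\lambda$. The resolvent identity shows that
$h_\lambda-h_0$ is bounded, where $h_0$ is the Robin function of $-\Delta$.
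Hence $h_\lambda\to+\infty$ at $\partial\Omega$.

Fix a compact deformation retract $\mathcal K$ of $\Omega$. Choose a smooth
connected $\mathcal O$ with $\mathcal K\subset\mathcal O\Subset\Omega$ and
$\min_{\partial\mathcal O}h_\lambda>\max_{\mathcal K}h_\lambda+1$. By
\eqref{gradJ}, for small $\delta$ and $k\ve$ we have
$\min_{\partial\mathcal O}\mathcal J>\max_{\mathcal K}\mathcal J$. So some
sublevel set of $\mathcal J$ is compact in $\mathcal O$ and contains
$\mathcal K$. The Lusternik--Schnirelmann theorem gives at least
$\cat_{\mathcal O}(\mathcal K)\ge\cat(\Omega)$ critical points. As above,
each yields a solution with the stated asymptotics.

To distinguish these solutions, we check that $\xi$ is the only maximum
point of $u$. Let $d=(\lambda f'(\Gamma))^{-1/2}$. On $B(\xi,d)$ the
rescaled solution converges in $C^2$ to the limit in \eqref{centre}, so it
is strictly concave there. For $d\le D\le\Gamma^{-p}$ we have
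$u\le\Gamma-c\Gamma^{1-p}+CD^{5/4}<\Gamma$. For $D\ge\Gamma^{-p}$ we have
$u^p\le C\log\Gamma$ by \eqref{q-bound}. Thus $u$ determines $\xi$ and
$\Gamma$. It also determines $k$. Indeed, $k\ve h_k$ is small for our
$k$-towers, whereas by \eqref{adm} it is large if $\Gamma$ is admissible for
some $k'$ with $k<k'\le\kappa_0/\ve$.
\end{proof}

\begin{remark}\label{rem:sym}
If $0\in\Omega=-\Omega$, take $N=1$ and $\xi=0$. By uniqueness, $u$ is
invariant under every linear isometry of $\Omega$, so $c_{11}=c_{12}=0$.
Solving $c_{10}=0$ gives a tower at the origin whenever $k\ve$ is small.
This contains the theorem of \cite{dgm}.
\end{remark}

\section{The linear theory}\label{sec:lin}

The following Carleman-type inequality uses only the size of the potential.
For this reason the number of bubbles plays no role.

\begin{lemma}[decay towards the centre]\label{lem:carleman}
Let $9/8\le\nu\le5/4$. Let $\phi\in W^{2,8}(B_1)$ satisfy
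$\Delta\phi+Q\phi=e$, $\phi(0)=0$ and $\nabla\phi(0)=0$, where
$0\le|x|^2Q\le9/4$. Then, with an absolute constant,
\[
\sup_{B_1}|x|^{-\nu}|\phi|\le
C\Big(\sup_{B_1\setminus B_{1/2}}|\phi|
+\sup_{B_1}|x|^{2-\nu-1/20}|e|\Big).
\]
\end{lemma}

\begin{proof}
Assume that the bracket is at most $1$. Let $\chi_0$ be a cutoff equal to
$1$ on $B_{2/3}$ and supported in $B_{5/6}$. In the coordinates
$x=e^{-s+i\vartheta}$, the function $\psi=e^{\nu s}\chi_0\phi$ belongs to
$L^2(\R\times\mathbb S^1)$, since $\phi=O(|x|^{7/4})$. It solves
\[
(\partial_s-\nu)^2\psi+\partial_\vartheta^2\psi+|x|^2Q\psi=\tilde e,
\qquad\|\tilde e\|_{L^2}+\|\tilde e\|_{L^\infty}\le C .
\]
Here the terms containing $\nabla\chi_0$ are bounded by interior estimates.

Put $a=5/2-\nu^2$. At the frequency $(\omega,n)\in\R\times\mathbb Z$, the
symbol of $(\partial_s-\nu)^2+\partial_\vartheta^2+a$ has squared modulus
\[
(5/2-n^2-\omega^2)^2+4\nu^2\omega^2\ge(5/2-n^2)^2\ge9/4,
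\]
because $4\nu^2\ge5$. On the other hand $\big||x|^2Q-a\big|\le21/16$.
Plancherel's theorem gives
$\frac32\|\psi\|_{L^2}\le\frac{21}{16}\|\psi\|_{L^2}+C$. So $\psi$ is
bounded in $L^2$, and then in $L^\infty$ by interior estimates on the
cylinder.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
If the estimate fails, there are solutions with $\|\phi\|_\nu+|c|=1$ and
$\|e\|_{\nu-2+1/20}\to0$. Along a subsequence $\xi$ and $c$ converge, and
$\phi$ converges locally uniformly away from the limit points $\xi_i$. The
limit is $O(D^\nu)$ and solves $(\Delta+\lambda)\phi=\sum c_{il}Z_{il}$, the
singularities being removable. Since $\lambda<\lambda_1$, it equals
$\sum c_{il}\chi_iJ_{il}$. Since $\nu>1$, this forces $c=0$ and $\phi=0$.
Lemma~\ref{lem:carleman}, rescaled to the discs $B(\xi_i,\delta)$, now gives
$\|\phi\|_\nu\to0$ along the subsequence. This is a contradiction.

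The map
\[
(\phi,c)\mapsto\Big(\Delta\phi+Q\phi-\sum c_{il}Z_{il},\
\big(\phi(\xi_i),\nabla\phi(\xi_i)\big)_i\Big)
\]
from $(W^{2,8}\cap H^1_0)\times\R^{3N}$ to $L^8\times\R^{3N}$ is a compact
perturbation of the isomorphism $(\phi,c)\mapsto(\Delta\phi,c)$. By the
estimate it is injective, hence bijective.
\end{proof}

\section{Expansion of the projection coefficients}\label{sec:exp}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
It suffices to identify the limits along subsequences on which
$(\theta,\xi)$ and $c$ converge.

\smallskip\noindent\emph{Step 1: the functions.}
By Propositions~\ref{prop:rad} and~\ref{prop:nonlin}, $u/b$ converges in
$C^2$ away from the points $\xi_i$, after a further extraction. The limit
$\bar u$ solves $(\Delta+\lambda)\bar u=\sum\bar c_{il}Z_{il}$ there, and
near $\xi_i$
\[
\bar u=4t_iY(\sqrt\lambda\,|x-\xi_i|)+t_i\theta_iJ_{i0}+O(D^{5/4}).
\]
Hence $\bar u=\sum t_jG_\lambda(\cdot,\xi_j)+\sum\bar c_{il}\chi_iJ_{il}$.
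Comparing the constant and linear terms at $\xi_i$ gives
\[
R_i(\xi_i)+\bar c_{i0}=t_i\theta_i,\qquad
\partial_lR_i(\xi_i)+\bar c_{il}=0 .
\]
Thus $\bar c=c^0$ and $\bar u=u_0$.

\smallskip\noindent\emph{Step 2: the derivatives.}
Let a dot denote the derivative in a fixed direction
$(\dot\theta,\dot\xi)$, and put
\[
b\,\omega=\dot u-\sum_i\chi_i
\big(\dot\theta_i\,\partial_{\theta_i}V_i-\dot\xi_i\cdot\nabla u\big).
\]
Differentiating the last line of \eqref{proj} shows that $\omega$ and
$\nabla\omega$ vanish at each $\xi_i$. So $(\omega,\dot c)$ solves
\eqref{lin} with $Q=\lambda f'(u)$ and some $e$. On $\{D\ge\delta\}$, $e$ is
bounded by Step 1 and Proposition~\ref{prop:rad}. In $B(\xi_i,\delta)$,
Proposition~\ref{prop:rad} and \eqref{f2} give
\[
e=-\lambda\dot\theta_i\,[f'(u)-f'(V_i)]\,\frac{\partial_{\theta_i}V_i}b
=O\big(b\,D^{6/5-2}(1+|\log D|)\big).
\]
Since $6/5>9/8+1/20$, Proposition~\ref{prop:lin} yields
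$\|\omega\|_{9/8}+|\dot c|\le C$.

Therefore $(\dot u/b,\dot c)$ has a subsequential limit $(u_1,c^1)$. It
vanishes on $\partial\Omega$, solves
\[
(\Delta+\lambda)u_1=\sum\big(c^1_{il}Z_{il}+c^0_{il}\dot Z_{il}\big)
\]
away from the points, and satisfies
$u_1+\dot\xi_i\cdot\nabla u_0-t_i\dot\theta_iJ_{i0}=O(D^{9/8})$ near
$\xi_i$. As in the proof of Proposition~\ref{prop:lin}, these conditions
have at most one solution. The pair $(\dot u_0,\dot c^0)$ satisfies them,
because
\[
u_0(\xi_i+y)-4t_iY(\sqrt\lambda|y|)-t_i\theta_iJ(\sqrt\lambda|y|)
\]
is smooth in $(y,\theta,\xi)$ and is $O(|y|^2)$ for all values of the
parameters. So $(u_1,c^1)=(\dot u_0,\dot c^0)$.
\end{proof}

\section{Towers for an arbitrary supercritical exponent}\label{sec:fixed}

We now fix $p>2$ and prove Theorem~\ref{teo3}. The plan is that of Schoen's
analysis of isolated blow-up points (see \cite{lizhu}), combined with radial
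comparison as in \cite{dt}. No energy bound is assumed.

\subsection{Two model results}

\begin{lemma}[lower bound for radial solutions]\label{lem:lower}
Let $s_\Gamma=\frac12\log f'(\Gamma)$. There are $c,\bar s>0$, depending
only on $p$, such that for all large $\Gamma$
\[
v^p\ge cs,\qquad m\ge cs^{1/p-1}\qquad\hbox{on }[\bar s,s_\Gamma].
\]
\end{lemma}

\begin{proof}
Where $v>0$, the function $\tau=v/m-s$ satisfies
$\tau'=(\tau+s)^2e^{v^p-2s}$. Since $p>2$, we can fix $a>0$ with
$4(1+a)<2p$. At a point where $\tau=as$ we have $pv^p\le(1+a)s\mu$. If
$s\ge\bar s$ with $\bar s$ large, Lemma~\ref{lem:univ} then gives
$v^p\le(2-c)s$, and so $\tau'<a$. But $\tau-as\to+\infty$ as $s\to\infty$,
and $\tau=-s$ at a zero of $v$. It follows that $v>0$ and $\tau>as$ on
$[\bar s,\infty)$.

Thus $H=v-sm$ satisfies $av/(1+a)\le H\le v$, and
$H'/H\le Cse^{v^p-2s}$. Suppose that $v(s)^p<s$ for some
$s\in[\bar s,s_\Gamma]$. By \eqref{centre}, $v(s_\Gamma)^p>s_\Gamma$, so
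there is a first point $s'>s$ with $v(s')^p=s'$. Integrating $H'/H$ over
$[s,s']$ gives $v(s)\ge H(s)\ge cH(s')\ge cs^{1/p}$. This proves the first
bound.

Let $B$ be a large constant. If $Bs\le s_\Gamma$, concavity and
\eqref{q-bound} give $m(s)\ge(v(Bs)-v(s))/(Bs)\ge cs^{1/p-1}$. Otherwise
\eqref{centre} gives
$m(s)\ge m(s_\Gamma)\ge c\Gamma^{1-p}\ge cs^{1/p-1}$.
\end{proof}

\begin{lemma}[rigidity of the limit problem]\label{lem:rigid}
Let $S=\{y_i\}\subset\R^2$ be finite and nonempty, let $\ell\ge0$, and let
$W$ solve
\[
-\Delta W=\ell e^W+2\pi\sum_ia_i\delta_{y_i}\quad\hbox{in }\R^2,\qquad
|\nabla W|\le\frac C{\dist(\cdot,S)}.
\]
Assume that $a_i\ge0$, and that $a_i=0$ only if $\ell>0$ and $W$ is smooth
at $y_i$. Assume also that $W=W_i+O(|y-y_i|^{5/4})$ near $y_i$, where $W_i$
is a nonincreasing function of $|y-y_i|$ with $-\Delta W_i=\ell e^{W_i}$ for
$y\ne y_i$. Then $S=\{y_1\}$ and $W=W_1$.
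\end{lemma}

\begin{proof}
If $\ell=0$, then $W=-\sum a_i\log|y-y_i|+\mathrm{const}$. The expansion at
$y_i$ gives $\sum_{j\ne i}a_j(y_i-y_j)/|y_i-y_j|^2=0$. At a vertex of the
convex hull of $S$ this is impossible, unless $S$ is a single point.

Let $\ell>0$. The gradient bound shows that the total mass $2\pi A$ of
$-\Delta W$ is finite. It follows that $|y|^2e^W\to0$ at infinity and that
$|y-y_i|^2e^W\to0$ at $y_i$. In the complex variable $z$, the function
$\mathcal Q=W_{zz}-\frac12W_z^2$ is holomorphic outside $S$. With
$r=|z-y_i|$ and $X=-rW_i'$, the same expression for $W_i$ is
\[
\frac{4X-X^2-2\ell r^2e^{W_i}}{8(z-y_i)^2}=\frac{a_i(4-a_i)}{8(z-y_i)^2},
\]
the numerator being constant. By scaled elliptic estimates, $\mathcal Q$
differs from this by $O(r^{-3/4})$, so the difference has a removable
singularity. The functions $W(Ry)-W(R,0)$ converge to $-A\log|y|$ in
$C^2_{\rm loc}(\R^2\setminus\{0\})$ as $R\to\infty$, so
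$z^2\mathcal Q\to A(4-A)/8$. By Liouville's theorem, $\mathcal Q$ is the sum
of its double poles. With $a=\sum a_i$ we conclude that
\begin{equation}\label{schwarz}
A(4-A)=\sum_ia_i(4-a_i)\ge a(4-a).
\end{equation}

The opposite inequality comes from Ding's isoperimetric argument (see
\cite{chenli}). For regular values $t$ put
\[
M(t)=\int_{\{W=t\}}|\nabla W|=2\pi a+\int_{\{W>t\}}\ell e^W .
\]
The coarea formula, the Cauchy--Schwarz inequality and the isoperimetric
inequality give $-MM'\ge4\pi\ell e^t|\{W>t\}|$. Integrating over $\R$ yields
$A^2-a^2\ge4(A-a)$. By \eqref{schwarz}, equality holds throughout. So some
level set is a circle on which $|\nabla W|$ is constant. The angular
derivative of $W$ about its centre solves the linearized equation with zero
Cauchy data on the circle, and therefore vanishes identically. Hence $W$ is
radial, with negative radial derivative away from the centre. Each $y_i$ is
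a pole or a critical point of $W$, so it is the centre.

In both cases $\psi=W-W_1$ is radial. In the variable $s=-\log r$ it solves
$\psi''=o(1)\psi$ with $\psi=O(e^{-5s/4})$ as $s\to\infty$. Two integrations
from infinity show that $\psi=0$.
\end{proof}

\subsection{Mass and gradient estimates}

We consider all solutions $(\lambda,u)$ of \eqref{main} if $\Omega$ is simply
connected, and all solutions with $\lambda$ above a fixed positive number
otherwise. Constants are uniform in this class.

We use a classical consequence of the moving plane method and inversion in
exterior tangent discs \cite{gnn,dln}; see also
\cite[Proposition~2.1]{mmt}. There is $\delta_0=\delta_0(\Omega)>0$ such that
every positive solution of a planar Dirichlet problem $-\Delta u=\varphi(u)$,
with $\varphi\ge0$ locally Lipschitz, has positive derivative along the
inner normals in the layer $\{\dist(\cdot,\partial\Omega)<4\delta_0\}$. Put
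$\Omega'=\{\dist(\cdot,\partial\Omega)>\delta_0\}$. For
$r\le\operatorname{diam}\Omega$ define
\[
\sigma(r)=2+\log\frac{\sqrt{\lambda_1}\operatorname{diam}\Omega}{\sqrt\lambda\,r},
\qquad\beta(r)=\sigma(r)^{1/p-1},
\]
and let $\mathcal M(x,r)$ be the integral of $\lambda f(u)$ over
$\Omega\cap B(x,r)$.

\begin{lemma}[mass estimate]\label{lem:mass}
For $x\in\Omega'$ one has $\mathcal M(x,r)\le C\beta(r)$.
\end{lemma}

\begin{proof}
We first show that $M=\int_\Omega\lambda f(u)\le C\beta(\delta_0)$. If
$\lambda$ is bounded below, testing with the first eigenfunction bounds
$\int_{\Omega'}f(u)$. The monotonicity in the boundary layer then bounds $M$.

If $\Omega$ is simply connected we argue as in \cite{battaglia,clpz}. Let
$\Psi:B_1\to\Omega$ be a Riemann map, $\tilde u=u\circ\Psi$ and
$a=|\Psi'|^2$. The Cauchy--Schwarz inequality and Pohozaev's identity give
\[
\frac{M^2}{4\pi}\le\frac12\int_{\partial B_1}|\nabla\tilde u|^2
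=\lambda\int_{B_1}(2a+y\cdot\nabla a)F(\tilde u)
\le C\lambda\int_\Omega F(u).
\]
For $t\ge1$ the last term is at most $C\lambda F(t)+Ct^{1-p}M$. Taking
$t^p=\sigma(\delta_0)$, we have $\lambda F(t)\le Ce^{-\sigma(\delta_0)}$, and
the bound on $M$ follows.

This proves the lemma when $\sigma(r)\le2\sigma(\delta_0)$. Otherwise
$\log(\delta_0/r)\ge\sigma(r)/2$. Let $\bar u(r)$ be the mean of $u$ on
$\partial B(x,r)$. Since $\mathcal M=-2\pi r\bar u'$ increases with $r$ and
$\bar u(\delta_0)>0$, Jensen's inequality and an integration give
\[
\pi r^2\lambda f(\bar u(r))\le\mathcal M(x,r)\le
\frac{4\pi\bar u(r)}{\sigma(r)}.
\]
Comparing the outer terms gives $\bar u(r)^p\le C\sigma(r)$. The second
inequality then finishes the proof.
\end{proof}

Let $\theta_1,d_0>0$ be small constants, to be fixed below. For $x\in\Omega$
put $d(x)=(\lambda f'(u(x)))^{-1/2}$. A critical point $\xi$ of $u$, with
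$\Gamma=u(\xi)$, is called a \emph{peak} if $d(\xi)\le d_0$ and
\[
\big\|g(\Gamma)[u(\xi+d(\xi)y)-\Gamma]+2\log(1+|y|^2/8)\big\|_{C^2(B_2)}
\le\theta_1 .
\]
Then $\Gamma$ is large and $\xi$ is the only critical point in
$B(\xi,2d(\xi))$. In particular the set $\mathcal P$ of peaks is finite. In
this section $D(x)=\dist(x,\mathcal P\cup\partial\Omega')$.

\begin{lemma}[estimates away from the peaks]\label{lem:away}
In $\Omega'$ one has $\lambda D^2f'(u)\le C$ and $|\nabla u|\le C\beta(D)/D$.
\end{lemma}

\begin{proof}
Suppose that the maximum of $D/d$ over $\overline{\Omega'}$, attained at
$x_0$, tends to infinity along a sequence. Then $h=u(x_0)\to\infty$, and
$f'(u)\le4f'(h)$ in $B(x_0,D(x_0)/2)$. The functions
$g(h)[u(x_0+d(x_0)y)-h]$ vanish at $0$. On larger and larger discs they are
bounded above and have bounded Laplacian. By Harnack's inequality, a
subsequence converges in $C^2_{\rm loc}$ to an entire solution of
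$-\Delta W=e^W$. Since $\sigma(d(x_0))\asymp h^p$, Lemma~\ref{lem:mass} gives
$\int e^W<\infty$. By the theorem of Chen and Li \cite{chenli},
$W(y)=w_0(a(y-y_0))+2\log a$ for some $a>0$ and $y_0$. So $u$ has a peak at
distance $O(d(x_0))=o(D(x_0))$ from $x_0$, which is absurd.

The first bound implies $\lambda f(u)\le C\beta(D(x))/D(x)^2$ in
$B(x,D(x)/2)$. Green's formula gives
$|\nabla u(x)|\le C\int_\Omega\lambda f(u(y))|x-y|^{-1}dy$. The disc
contributes $C\beta(D)/D$. So does its complement, by Lemma~\ref{lem:mass} on
dyadic annuli, because $\beta(r)r^{-1/2}$ is decreasing.
\end{proof}

\subsection{Isolation of the peaks}

For a peak $\xi$, write $V_\xi(x)=V_{u(\xi)}(\sqrt\lambda\,|x-\xi|)$.

\begin{proposition}\label{prop:isol}
For suitable $\theta_1$ and $d_0$ there is $r_*>0$ such that distinct peaks
are at distance at least $r_*$, and $|u-V_\xi|\le C|x-\xi|^{5/4}$ in
$B(\xi,r_*)$ for every peak $\xi$.
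\end{proposition}

\begin{proof}
\emph{Step 1: the comparison radius.}
Fix $r_1\le\delta_0$ with $\sqrt{\lambda_1}\,r_1\le\min\{r_0,e^{-\bar s}\}$,
and a small $\theta_0>0$. Let $r(\xi)$ be the largest number not exceeding
$r_1$ such that
\begin{equation}\label{good}
\sup_{B(\xi,r)}|u-V_\xi|\le\theta_0\beta(r)
\qquad\hbox{for }2d(\xi)\le r\le r(\xi).
\end{equation}
Note that $g(\Gamma)\beta(2d(\xi))\asymp1$. So by \eqref{centre}, $r(\xi)$ is
well defined and larger than $2d(\xi)$, provided $\theta_1$ and $d_0$ are
small in terms of $\theta_0$.

With $r=\max\{|x-\xi|,2d(\xi)\}$ we have $V_\xi(x)^p\le C\sigma(r)$. Hence
\eqref{good} gives $f'(u)\le e^{C\theta_0}f'(V_\xi)$. By \eqref{q-bound}, we
can fix $\theta_0$ so that
\begin{equation}\label{94}
\lambda|x-\xi|^2f'(\max\{u,V_\xi\})\le9/4\qquad\hbox{in }B(\xi,r(\xi)).
\end{equation}
Lemma~\ref{lem:carleman} now applies to $u-V_\xi$. For
$2d(\xi)\le r\le r(\xi)$ it gives
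\begin{equation}\label{decay}
|u-V_\xi|\le C\beta(r)\big(|x-\xi|/r\big)^{5/4}\qquad\hbox{in }B(\xi,r).
\end{equation}
There is no other peak $\xi'$ in $B(\xi,r(\xi))$, since \eqref{94} would give
$|\xi-\xi'|\le\frac32d(\xi')$. It remains to bound $r(\xi)$ from below.

\smallskip\noindent\emph{Step 2: rescaling at the smallest radius.}
Suppose that $r=\min_{\mathcal P}r(\cdot)$, attained at $\xi_1$, tends to
zero along a sequence. Then equality holds in \eqref{good} for $\xi_1$ at
this radius. Let $h$ be the value of $V_{\xi_1}$ on $\partial B(\xi_1,r)$. By
Lemma~\ref{lem:lower} and \eqref{q-bound}, $h^p\asymp\sigma(r)\to\infty$. So
$g(h)\beta(r)\asymp1$.

Along a subsequence, the sets $(\mathcal P-\xi_1)/r$ converge locally to a
$1$-separated set $S=\{y_i\}$, with $y_1=0$. By \eqref{good} and
Lemma~\ref{lem:away},
\[
g(h)\,[u(\xi_1+ry)-h]\longrightarrow W
\quad\hbox{in }C^2_{\rm loc}(\R^2\setminus S).
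\]
The limit satisfies $|\nabla W|\le C/\dist(\cdot,S)$ and $-\Delta W=\ell e^W$
outside $S$, where $\ell=\lim\lambda r^2f'(h)\in[0,9/4]$.

Let $\xi_i$ be the peak corresponding to $y_i$. Then $d(\xi_i)=O(r)$, since
$2d(\xi_i)\le|\xi_i-\xi_1|$ for $i\ne1$. Apply \eqref{decay} to $\xi_i$ with
radius $\max\{r,2d(\xi_i)\}$. It shows that the rescaled functions
$V_{\xi_i}$ converge, for $0<|y-y_i|\le1$, to a radial nonincreasing solution
$W_i$, and that $W=W_i+O(|y-y_i|^{5/4})$. Let $a_i$ be the limit of
$|y-y_i||\nabla W_i|$ at $y_i$.

\smallskip\noindent\emph{Step 3: conclusion.}
If $d(\xi_i)/r\to0$, Lemma~\ref{lem:lower} gives $a_i\ge c$. Otherwise we
may assume $d(\xi_i)\asymp r$. The definition of a peak then shows that
$u(\xi_i)=h+O(1/g(h))$, that $\ell>0$, and that $W$ is smooth at $y_i$. It
also shows that $\ell e^W$ has mass at least $c$ in the limit of the rescaled
disc $B(\xi_i,d(\xi_i))$. These discs are disjoint, and $c$ does not depend
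on $i$. The total mass of $-\Delta W$ is finite by Lemma~\ref{lem:mass}, so
$S$ is finite.

Lemma~\ref{lem:rigid} gives $S=\{0\}$ and $W=W_1$. Together with
\eqref{decay}, this implies
$\sup_{B(\xi_1,r)}|u-V_{\xi_1}|=o(\beta(r))$, contradicting the equality in
\eqref{good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo3}]
(a) By Proposition~\ref{prop:isol} the number of peaks is bounded. We may
assume that they converge to distinct points of $\Omega$, and that the height
of each is either bounded or tends to infinity. Let $\mathcal S$ be the set
of limits of the second kind. Lemma~\ref{lem:away},
Proposition~\ref{prop:isol} and the monotonicity in the boundary layer show
that $u_n$ is locally bounded in $\overline\Omega\setminus\mathcal S$. So
$\mathcal S\ne\emptyset$, and a subsequence converges there in
$C^2_{\rm loc}$.

For a peak $\xi_n$ and small $r$, Lemmas~\ref{lem:mass} and~\ref{lem:away}
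give
\[
\int_{B(\xi_n,r)}\lambda_nf(u_n)\le C|\log r|^{1/p-1},\qquad
\int_{B(\xi_n,r)}|\nabla u_n|^2\le C|\log r|^{2/p-1}.
\]
Since $p>2$, it follows that $u_n\to u_*$ in $H^1_0$ and that
$f(u_n)\to f(u_*)$ in $L^1$. The behaviour of $u_*$ near $\mathcal S$ follows
from Proposition~\ref{prop:isol}, Lemma~\ref{lem:lower} and \eqref{q-bound}.
In particular $u_*>0$, and testing with the first eigenfunction gives
$\lambda_*<\lambda_1(\Omega)$.

Since $\eta\ge2\ve-o(1)$ at every core, Lemma~\ref{lem:next} can be applied
to $V_{\Gamma_n}$ any fixed number of times. The limits of the parameters
obey \eqref{rec}, and \eqref{transfer} gives the bubbles. On $\R$, the form
$\int(\psi')^2-\int q\psi^2$ is negative on some compactly supported function
whenever $q>0$. So each bubble provides a radial negative direction for the
linearized operator. These directions have disjoint supports for large $n$,
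and hence the Morse index diverges.

(b) By Lemma~\ref{lem:mass} and Green's formula, $\int_\Omega u\le C$ for all
solutions. If $u$ has a peak $\xi$, Proposition~\ref{prop:isol} and
Lemma~\ref{lem:lower} give $u\ge c\,\sigma(r_1)^{1/p}-C$ in $B(\xi,r_*)$. So
$\sigma(r_1)\le C$, which bounds $\lambda$ from below. If $u$ has no peak,
the gradient bound of Lemma~\ref{lem:away} and the monotonicity in the
boundary layer give $u\le C$. Then the inequality
$\lambda_1\le\lambda e^{\max u^p}$ bounds $\lambda$ from below.

Finally, Rabinowitz's global bifurcation theorem \cite{rabinowitz} gives a
connected set of positive solutions which emanates from $(\lambda_1,0)$ and
is unbounded in $\R\times C(\overline\Omega)$. Since $0<\lambda<\lambda_1$ on
this set, $\max u$ takes every positive value on it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ap} F.~V. Atkinson and L.~A. Peletier, \emph{Ground states and
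Dirichlet problems for $-\Delta u=f(u)$ in $\R^2$}, Arch. Rational Mech.
Anal. 96 (1986).

\bibitem{battaglia} L. Battaglia, \emph{Uniform bounds for solutions to
elliptic problems on simply connected planar domains}, Proc. Amer. Math.
Soc. 147 (2019).

\bibitem{clpz} H.-G. Chen, P. Luo, S. Peng and F. Zhong, \emph{Uniform
parameter bounds for weighted exponential equations on simply connected
domains}, arXiv:2610.37177.

\bibitem{chenli} W. Chen and C. Li, \emph{Classification of solutions of some
nonlinear elliptic equations}, Duke Math. J. 63 (1991).

\bibitem{dln} D.~G. de Figueiredo, P.-L. Lions and R.~D. Nussbaum, \emph{A
priori estimates and existence of positive solutions of semilinear elliptic
equations}, J. Math. Pures Appl. 61 (1982).

\bibitem{dgm} M. del Pino, I. Guerra and M. Musso, \emph{A supercritical
problem in dimension two}, arXiv:2609.22413.

\bibitem{dkm} M. del Pino, M. Kowalczyk and M. Musso, \emph{Singular limits
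in Liouville-type equations}, Calc. Var. Partial Differential Equations 24
(2005).

\bibitem{dt} O. Druet and P.-D. Thizy, \emph{Multi-bump analysis for
Trudinger--Moser nonlinearities. I. Quantification and location of
concentration points}, J. Eur. Math. Soc. 22 (2020).

\bibitem{egp} P. Esposito, M. Grossi and A. Pistoia, \emph{On the existence
of blowing-up solutions for a mean field equation}, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire 22 (2005).

\bibitem{gnn} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry and related
properties via the maximum principle}, Comm. Math. Phys. 68 (1979).

\bibitem{kumagai1} K. Kumagai, \emph{Bifurcation diagrams of semilinear
elliptic equations for supercritical nonlinearities in two dimensions},
arXiv:2404.04019.

\bibitem{kumagai2} K. Kumagai, \emph{Uniformly boundedness of finite Morse
index solutions to semilinear elliptic equations with rapidly growing
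nonlinearities in two dimensions}, arXiv:2505.08702.

\bibitem{lizhu} Y.~Y. Li and M. Zhu, \emph{Yamabe type equations on three
dimensional Riemannian manifolds}, Commun. Contemp. Math. 1 (1999).

\bibitem{mmt} A. Malchiodi, L. Martinazzi and P.-D. Thizy, \emph{Critical
points of arbitrary energy for the Trudinger--Moser functional in planar
domains}, Adv. Math. (2024); arXiv:2212.10303.

\bibitem{mt} G. Mancini and P.-D. Thizy, \emph{Glueing a peak to a non-zero
limiting profile for a critical Moser--Trudinger equation}, arXiv:1807.10098.

\bibitem{mcmc} J.~B. McLeod and K.~B. McLeod, \emph{The critical Sobolev
exponent in two dimensions}, Proc. Roy. Soc. Edinburgh Sect. A 109 (1988).

\bibitem{moser} J. Moser, \emph{A sharp form of an inequality by N.
Trudinger}, Indiana Univ. Math. J. 20 (1971).

\bibitem{naimen0} D. Naimen, \emph{Concentration and oscillation analysis of
positive solutions to semilinear elliptic equations with exponential growth
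in a disc}, arXiv:2404.01634.

\bibitem{naimen1} D. Naimen, \emph{Infinite concentration and oscillation
estimates for supercritical semilinear elliptic equations in discs. I, II},
arXiv:2507.01475 and arXiv:2507.01488.

\bibitem{rabinowitz} P.~H. Rabinowitz, \emph{Some global results for
nonlinear eigenvalue problems}, J. Funct. Anal. 7 (1971).

\bibitem{trudinger} N.~S. Trudinger, \emph{On imbeddings into Orlicz spaces
and some applications}, J. Math. Mech. 17 (1967).

\end{thebibliography}
\end{document}
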